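\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\frakl}{\mathfrak{l}}
\newcommand{\frakL}{\mathfrak{L}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frakM}{\mathfrak{M}}
\newcommand{\frakn}{\mathfrak{n}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\fq}{{\BF_q}}
\renewcommand{\hat}{\widehat}

\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

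\begin{document}

\title[Isogeny classes with no small polarizations]
      {Isogeny classes over finite fields\\
       with no polarizations of small degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the least degree of a polarization in an isogeny class of
$g$-dimensional abelian varieties over $\fq$ can be bounded in terms of $g$
alone if and only if $g\le 3$. For even $g\ge4$ and every large $q$ we construct
an isogeny class in which all polarizations have degree greater than
$(\frac13\log q)^{2\lfloor g/4\rfloor}$. Under the generalized Riemann
hypothesis, this exponent is best possible up to a factor of~$2$.
\end{abstract}

\maketitle

\section{Introduction}

The degree of a polarization of an abelian variety is a square. Given an
isogeny class $\calA$ of abelian varieties over a field $k$, let $d(\calA)$ be
the least positive integer $d$ such that some member of $\calA$ has a
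polarization of degree $d^2$ over~$k$. One has $d(\calA)=1$ when $k$ is
algebraically closed, but Howe~\cite{H95} found that this can fail when $k$ is
finite. In this paper we ask how badly it can fail. In particular, we decide
whether finitely many moduli spaces of polarized abelian varieties are enough to
account for all isogeny classes of a given dimension over finite fields.

Let $d_g(q)$ denote the largest value of $d(\calA)$ as $\calA$ ranges over the
isogeny classes of dimension $g$ over~$\fq$.

\begin{theorem}
\label{T:Main}
Let $g$ be a positive integer and let $r=\lfloor g/4\rfloor$.
\begin{itemize}
\item[{\rm (a)}] If $g\le3$ then $d_g(q)\le3$ for every $q$.
\item[{\rm (b)}] Suppose that $g\ge4$, that $q$ is sufficiently large in terms
of $g$, and that $g$ is even or $q$ is a square. Then
$d_g(q)>(\tfrac13\log q)^{r}$.
\item[{\rm (c)}] Under the generalized Riemann hypothesis for Dedekind zeta
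functions, there is a constant $C_g$ such that $d_g(q)\le C_g(\log q)^{2r}$ for
every~$q$.
\end{itemize}
In particular, in every characteristic, $d_g(q)$ is a bounded function of $q$
if and only if $g\le3$.
\end{theorem}

Part (b) is the main point. We prove no lower bound when $g$ is odd and $q$ is
not a square, and we do not know the true exponent of $\log q$.

Earlier work over finite fields has concentrated on deciding whether
$d(\calA)=1$. Howe gave a criterion for ordinary isogeny classes, together with
absolutely simple four-dimensional examples for which
$d(\calA)>1$~\cite[Ex.~13.4]{H95}. He later attached an obstruction element to
an arbitrary isogeny class and proved that it vanishes for simple classes of odd
dimension~\cite{H96}. Howe, Maisner, Nart, and Ritzenthaler~\cite{HMNR} found
all of the two-dimensional classes with $d(\calA)>1$. Part (a) of
Theorem~\ref{T:Main} follows at once from these results, and part (c) comes
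from combining the ideas of~\cite{H96} with an effective Chebotarev theorem.
Over suitable infinite fields, Silverberg and Zarhin~\cite{SZ} and
Howe~\cite{H01} constructed isogeny classes in which every polarization has
degree divisible by a given odd prime $\ell$, but the dimensions of their
examples grow with~$\ell$. We know of no earlier result showing that $d(\calA)$
is unbounded over finite fields in a fixed dimension.

In dimension four we can prescribe the value of $d(\calA)$ exactly, and we can
do so with absolutely simple varieties.

\begin{theorem}
\label{T:Fourfolds}
There is an absolute constant $q_0$ with the following property. For every
prime power $q\ge q_0$ and every prime $\ell\nmid q$ with
$13\le\ell\le\frac13\log q$, there is an isogeny class $\calA$ of absolutely
simple ordinary abelian fourfolds over $\fq$ with $d(\calA)=\ell$.
\end{theorem}

This has a consequence that does not mention polarizations.

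\begin{corollary}
\label{C:Families}
Let $X\to S$ be an abelian scheme, where $S$ is of finite type over~$\BZ$. For
every sufficiently large $q$ there is an absolutely simple abelian fourfold over
$\fq$ that is not isogenous to the fiber of $X$ at any point of $S(\fq)$.
\end{corollary}

The reciprocity argument behind our lower bounds is due to
Howe~\cite{H95,H96}; see also~\cite[Thm.~6]{HMNR}. For certain isogeny classes
it forces the kernel of every polarization to involve a prime that is inert in
the extension $\BQ(\pi)/\BQ(\pi+\pib)$, where $\pi$ is the Frobenius. The new
ingredient is a family of four-dimensional classes of this kind in which the
extension is generated by $\sqrt{-D}$, for an integer $D$ that we are almost
free to choose. Congruence conditions on $D$ then ensure that there are no
small inert primes.

We construct the family in Section~\ref{S:Family}, and in
Section~\ref{S:Lower} we study the kernels of its polarizations and prove
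Theorem~\ref{T:Main}(b). Section~\ref{S:Upper} contains the upper bounds (a)
and~(c). In Section~\ref{S:Simple} we combine the two kinds of bounds to obtain
Theorem~\ref{T:Fourfolds} and Corollary~\ref{C:Families}.

\begin{notation}
Throughout, $q$ is a power of a prime $p$, and all homomorphisms and
polarizations are defined over~$\fq$. We write $\hat A$ for the dual of $A$ and
$T_\ell A$ for its Tate module. By the Weil polynomial of an isogeny class we
mean the characteristic polynomial of Frobenius of its members. If $K$ is a
product of CM-fields, then $K^+$ is the subalgebra fixed by complex conjugation,
and $\calO$ and $\calO^+$ are the maximal orders of $K$ and~$K^+$. A prime of
$K^+$ is a maximal ideal of $\calO^+$; we call it split or inert according to
its behavior in~$K$. The residue field of a maximal ideal $\frakl$ is
$\kappa(\frakl)$, and $N\frakl=\#\kappa(\frakl)$. Product polarizations show
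that $d(\calA\times\calB)\le d(\calA)\,d(\calB)$.
\end{notation}

\section{A family of isogeny classes of abelian fourfolds}
\label{S:Family}

In this section we write down our Weil polynomials and locate their roots.
Assume that $q>36$. We say that a pair of integers $(u,D)$ is \emph{admissible}
if
$$\sqrt q-6\le u<\sqrt q,\qquad p\nmid u,\qquad
  96<D\le 9q,\qquad D\equiv7\bmod 8.$$
Given such a pair, let $a$ be the algebraic integer $(1+i\sqrt D)/2$ and set
$$G=x^4+ax^3+(u-2q)x^2+\overline{a}qx+q^2,\qquad f=G\overline{G}\in\BZ[x].$$
If we put $y=x+q/x$ and $P(y)=y^2-4q+y/2+u$, then
\begin{equation}
\label{E:G}
x^{-2}G(x)=P(y)+\frac{i\sqrt D}{2}\,(x-q/x).
\end{equation}
Therefore $f(x)=x^4h(x+q/x)$, where
\begin{equation}
\label{E:h}
h(y)=P(y)^2+\frac D4\,(y^2-4q).
\end{equation}
The polynomial $h$ is monic, and it has integer coefficients because
$4\mid D+1$. Let $s=q-u^2$. Then $0<s<12\sqrt q$, and
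\begin{equation}
\label{E:s}
h(2\sqrt q)\,h(-2\sqrt q)=(u+\sqrt q)^2(u-\sqrt q)^2=s^2.
\end{equation}
It will be essential that $s$ does not depend on~$D$.

\begin{lemma}
\label{L:Roots}
Let $(u,D)$ be admissible. Then $f$ is squarefree, and it is the Weil polynomial
of an isogeny class $\calA_{u,D}$ of ordinary abelian fourfolds over~$\fq$.
For every extension $v$ of the $p$-adic valuation to
$\overline{\BQ}\subset\BC$, the product of the imaginary parts of the four
roots $\rho$ of $f$ with $v(\rho)>0$ is negative.
\end{lemma}

\begin{proof}
At $x=\sqrt q\,e^{i\theta}$ the right-hand side of~\eqref{E:G} takes the real
value
$$W(\theta)=-4q\sin^2\theta-\sqrt{Dq}\,\sin\theta+\sqrt q\cos\theta+u.$$
Let $\theta_0\in(\pi,3\pi/2)$ satisfy $\sin\theta_0=-\sqrt D/(8\sqrt q)$. Then
\begin{align*}
W(0)&=u+\sqrt q>0, & W(\pi)&=u-\sqrt q<0,\\
W(\theta_0)&\ge D/16+u-\sqrt q>0, & W(3\pi/2)&\le u-q<0.
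\end{align*}
So $W$ has a zero in $(0,\pi)$ and three zeros in $(\pi,2\pi)$. It follows that
$G$ has four distinct roots $\rho_1,\dots,\rho_4$, that they have absolute value
$\sqrt q$, and that $\prod_j\im\rho_j<0$. By~\eqref{E:G}, a common root of $G$
and $\overline G$ would satisfy $x^2=q$. No $\rho_j$ is real, so $f$ is
squarefree.

The reduction of $G$ at $v$ is $x^2(x^2+ax+u)$, and $v(u)=0$. We may therefore
number the roots so that $\rho_1$ and $\rho_2$ have positive valuation while
$\rho_3$ and $\rho_4$ are units. Since $\overline\rho_j=q/\rho_j$, the numbers
$\overline\rho_3$ and $\overline\rho_4$ have positive valuation, and the same
reduction argument shows that the other two roots of $\overline G$ are units.
Thus exactly half of the roots of $f$ are units, and by Honda--Tate
theory~\cite{Tate69} the polynomial $f$ belongs to an ordinary isogeny class.
The roots of positive valuation are $\rho_1$, $\rho_2$, $\overline\rho_3$, and
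$\overline\rho_4$, and the product of their imaginary parts is
$\prod_j\im\rho_j$.
\end{proof}

We attach the following objects to an admissible pair. Let $K=\BQ[x]/(f)$, let
$\pi\in K$ be the class of $x$, and let $\pib=q/\pi$ and $\beta=\pi+\pib$. Then
$K$ is a product of CM-fields and $K^+=\BQ[\beta]$. Let
$$R^+=\BZ[\beta]\cong\BZ[y]/(h),\qquad
  R=\BZ[\pi,\pib]\cong R^+[x]/(x^2-\beta x+q).$$
By~\eqref{E:s}, the element $(\pi-\pib)^2=\beta^2-4q$ of $K^+$ has norm $s^2$.
By~\eqref{E:h}, the totally imaginary element $2P(\beta)/(\pi-\pib)$ has square
$-D$, so that $K=K^+[\sqrt{-D}]$.

\section{Lower bounds for the degree of a polarization}
\label{S:Lower}

In this section we prove Theorem~\ref{T:Main}(b). We first treat a single class
$\calA_{u,D}$, using Deligne's description of ordinary abelian
varieties~\cite{Deligne} and Howe's description of their
polarizations~\cite[\S4]{H95}. We quote these in the form given by
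Marseglia~\cite[Cor.~4.4, Thms.~5.2 and~5.4]{Marseglia}; they apply because $f$
is ordinary and squarefree. For a fractional $R$-ideal $I$ of $K$, let
$$I^\vee=\{z\in K:\Tr_{K/\BQ}(\overline zI)\subseteq\BZ\}.$$

\begin{theorem}[Deligne, Howe]
\label{T:Deligne}
There is an equivalence $A\mapsto I$ from the category of varieties in
$\calA_{u,D}$ to the category of fractional $R$-ideals. It takes Frobenius to
$\pi$ and $\hat A$ to $I^\vee$, and $T_\ell A\cong I\otimes\BZ_\ell$ naturally
for $\ell\ne p$. There is an extension $v$ of the $p$-adic valuation such that,
if
$$\Phi=\{\varphi\colon K\to\BC\mid v(\varphi(\pi))>0\},$$
then the polarizations of $A$ correspond to the $\xi\in K^*$ with
$\xi I\subseteq I^\vee$, with $\overline\xi=-\xi$, and with
$\im\varphi(\xi)>0$ for all $\varphi\in\Phi$. The degree of the polarization
is $[I^\vee:\xi I]$.
\end{theorem}

\begin{proposition}
\label{P:Kernel}
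Let $(u,D)$ be admissible, and suppose that $-D$ is an $\ell$-adic square for
every prime $\ell$ dividing~$s$. Let $\lambda$ be a polarization of a variety in
$\calA_{u,D}$. Then there is a maximal ideal $\frakm$ of $R$, of residue
characteristic $\ell\ne p$, such that
\begin{itemize}
\item[{\rm (a)}] $-D$ is not a square in $\BQ_\ell$,
\item[{\rm (b)}] $\beta^2-4q\notin\frakm$ and $\ell^2\mid N\frakm$, and
\item[{\rm (c)}] $\kappa(\frakm)$ is a Jordan--H\"older factor of the cokernel
of $T_\ell\lambda$.
\end{itemize}
In particular, $\ell^2$ divides the degree of $\lambda$.
\end{proposition}

\begin{proof}
Let $I$ and $\xi$ be as in Theorem~\ref{T:Deligne}. The presentations of $R^+$
and $R$ above show that $R^\vee=\delta^{-1}R$, where
$\delta=(\pi-\pib)h'(\beta)$. The element $\mu=\xi\delta$ lies in $K^+$, and
for $\varphi\in\Phi$ we have
$$\varphi(\mu)=-2\,\im\varphi(\xi)\cdot\im\varphi(\pi)\cdot h'(\varphi(\beta)).$$
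The product of the four numbers $h'(\varphi(\beta))$ is the discriminant of a
quartic with distinct real roots, so it is positive. Lemma~\ref{L:Roots} now
shows that $N_{K^+/\BQ}(\mu)<0$.

Thus the Hilbert symbol $(\mu,-D)$ is $-1$ at an odd number of real places
of~$K^+$. Let $\Sigma$ be the set of primes of $K^+$ at which it is $-1$.
Hilbert reciprocity, applied to each factor of $K^+$, shows that $\#\Sigma$ is
odd. A prime that contains $\beta^2-4q$ divides $s$, so by hypothesis it is
split and does not belong to~$\Sigma$. At every other prime $\frakl$ the
polynomial $x^2-\beta x+q$ has separable reduction, so $\frakl$ is unramified
in~$K$. Hence $\Sigma$ consists of the inert primes $\frakl$ for which
$v_\frakl(\mu)$ is odd.

Choose a maximal ideal $\frakn$ of $R^+$ that lies under an odd number of
elements of $\Sigma$, and let $\ell$ be its residue characteristic. There is an
inert prime over $\frakn$, so (a) holds, $\beta^2-4q\notin\frakn$, and
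$x^2-\beta x+q$ is irreducible over $\kappa(\frakn)$. This last fact implies
that $\ell\ne p$, and that $\frakm=\frakn R$ is a maximal ideal whose residue
field is quadratic over $\kappa(\frakn)$. This gives~(b). It also implies that a
prime $\frakl$ over $\frakn$ is inert exactly when
$[\kappa(\frakl):\kappa(\frakn)]$ is odd. Therefore the integer
$$n=\sum_{\frakl\mid\frakn}[\kappa(\frakl):\kappa(\frakn)]\,v_\frakl(\mu)$$
is odd.

For fractional $R$-ideals $J\supseteq J'$ let $\chi(J,J')$ be the multiplicity
of $\kappa(\frakm)$ in a composition series of $J/J'$, and extend $\chi$ to all
pairs by the rule $\chi(J,J'')=\chi(J,J')+\chi(J',J'')$. We have
$\chi(zJ,zJ')=\chi(J,J')$ for $z\in K^*$, so $\chi(J,\mu J)$ is independent
of~$J$. To compute it we take $J=\calO^+\otimes_{R^+}R$. Since $R$ is free over
$R^+$ and $\kappa(\frakn)\otimes_{R^+}R=\kappa(\frakm)$, we find that
$\chi(J,\mu J)=n$. Next, $\overline\frakm=\frakm$, so duality gives
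$\chi(I^\vee,R^\vee)=\chi(R,I)$. Consequently
$$\chi(I^\vee,\xi I)
 =\chi(I^\vee,R^\vee)+\chi(\delta^{-1}R,\xi R)+\chi(\xi R,\xi I)
 =2\chi(R,I)+n.$$
This number is odd, hence nonzero, and (c) follows.
\end{proof}

Now we pass to products. A variety isogenous to a product need not be a product,
and in general the obstructions coming from different factors can cancel. We
prevent this by using the same $u$ in every factor.

\begin{proof}[Proof of Theorem~\textup{\ref{T:Main}(b)}]
Choose $u$ prime to $p$ with $\sqrt q-6\le u<\sqrt q$, let $s=q-u^2$ and
$z=\frac13\log q$, and set
$$M=8s\prod_{\ell\le z}\ell,\qquad D_i=iM-1\quad(1\le i\le r),$$
where the product is over primes. This product is at most $4^z$, so
$M<96\,q^{0.97}$. For large $q$ we have $z\ge\max(r,5)$ and $rM\le9q$, and then
each pair $(u,D_i)$ is admissible. Since $-D_i\equiv1\bmod M$ and $8\mid M$, the
number $-D_i$ is an $\ell$-adic square for every prime $\ell\mid M$. So
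Proposition~\ref{P:Kernel} applies to $\calA_i=\calA_{u,D_i}$. We write $h_i$,
$R_i$, and $\beta_i$ for the objects attached to this class.

Let $\calB$ be an isogeny class of dimension $g-4r$ on which the square of
Frobenius is~$q$. If $q$ is a square we take a power of an elliptic curve of
trace $2\sqrt q$. Otherwise $g-4r$ is $0$ or $2$, and in the second case we take
the class with Weil polynomial $(x^2-q)^2$. These classes exist
by~\cite{Tate69}.

Let $X$ be any variety in $\calA_1\times\dots\times\calA_r\times\calB$ and let
$\lambda$ be a polarization of~$X$. The ring $\calR=\BZ[F,V]/(FV-q)$ acts on
every abelian variety over $\fq$ through Frobenius and Verschiebung, and all
homomorphisms are $\calR$-linear. Fix $i$, and let $\iota\colon A\to X$ be the
inclusion of an abelian subvariety that belongs to~$\calA_i$. Apply
Proposition~\ref{P:Kernel} to the polarization $\hat\iota\lambda\iota$ of $A$.
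We obtain a maximal ideal $\frakm_i$ of $R_i$, of residue characteristic
$\ell_i$. Let $\frakM_i$ be its preimage in~$\calR$. By part (a) of the
proposition, $\ell_i$ does not divide $M$, and so $\ell_i>z$.

Let $Y=X/A$. Both $Y$ and $\hat Y$ are killed by the element
$$c=\bigl((F+V)^2-4q\bigr)\prod_{j\ne i}h_j(F+V)$$
of~$\calR$. Equation~\eqref{E:h} shows that
$$h_j(\beta_i)=h_j(\beta_i)-h_i(\beta_i)=\frac{(j-i)M}{4}\,(\beta_i^2-4q).$$
For $j\ne i$ every prime factor of $(j-i)M/4$ divides $M$, because $r\le z$.
Together with part (b) of the proposition, this shows that $c\notin\frakM_i$.
In particular $\frakM_i\ne\frakM_j$ for $j\neq i$, since $\frakM_j$ contains
$h_j(F+V)$.

Write $T$ for the $\ell_i$-adic Tate module. In the exact sequences
$$0\to TA\to TX\to TY\to0,\qquad 0\to T\hat Y\to T\hat X\to T\hat A\to0,$$
the modules $TY$ and $T\hat Y$ vanish after localization at $\frakM_i$. So
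$T\iota$ and $T\hat\iota$ become isomorphisms, and part (c) of the proposition
shows that $\kappa(\frakM_i)$ is a Jordan--H\"older factor of the cokernel of
$T\lambda$. This cokernel is the $\ell_i$-primary part of the group of geometric
points of $\ker\lambda$.

That group therefore has the $r$ distinct Jordan--H\"older factors
$\kappa(\frakM_1),\dots,\kappa(\frakM_r)$, and
$\deg\lambda\ge\prod_i\ell_i^2>z^{2r}$.
\end{proof}

\section{Producing polarizations of small degree}
\label{S:Upper}

To prove parts (a) and (c) of Theorem~\ref{T:Main} it is enough to bound
$d(\calA)$ for simple classes~$\calA$. We begin by recalling what is known about
them.

\begin{theorem}
\label{T:Known}
Let $\calA$ be a simple isogeny class over $\fq$ with $d(\calA)>1$, let $\pi$
be its Frobenius, and let $K=\BQ(\pi)$.
\begin{itemize}
\item[{\rm (a)}] The field $K$ is a CM-field, no finite prime ramifies in
$K/K^+$, and no inert prime divides $\pi-\pib$
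\textup{\cite[Thm.~1.1]{H96}}.
\item[{\rm (b)}] The dimension of $\calA$ is even
\textup{\cite[Thm.~1.2]{H96}}.
\item[{\rm (c)}] If the dimension is $2$, then for some elliptic curve $E$ over
$\fq$ the class $\calA$ contains the kernel of the trace map from the Weil
restriction of $E_{\BF_{q^3}}$ to $E$ \textup{\cite[Thm.~3]{HMNR}}.
\end{itemize}
\end{theorem}

The Weil restriction in (c) has a principal polarization that becomes the
product polarization of $E^3$ over~$\BF_{q^3}$. Its restriction to the kernel of
the sum map has degree~$9$. So $d(\calA)\le3$ for every simple class of
surfaces. A class of dimension at most $3$ has at most one simple factor of even
dimension, and Theorem~\ref{T:Main}(a) follows.

In higher dimensions we use the next proposition. It is essentially contained
in the theory of~\cite{H96}, but we give a direct proof of the form that we
need.

\begin{proposition}
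\label{P:Upper}
Let $\calA$ be as in Theorem~\textup{\ref{T:Known}}. Then
$d(\calA)\le N\frakl_0$ for every inert prime $\frakl_0$ of~$K^+$.
\end{proposition}

\begin{proof}
An inert prime over $p$ would divide both $\pi$ and $\pib$, so by
Theorem~\ref{T:Known}(a) all primes over $p$ are split. Choose $A\in\calA$ with
$\calO\subseteq\End A$ \cite[Thm.~3.13]{Waterhouse}. The algebra
$\Delta=(\End A)\otimes\BQ$ is a central division algebra over $K$, say of
dimension~$e^2$. For an inert prime $\frakl$ over $\ell$, let $V_\frakl$ be the
$\frakl$-component of $T_\ell A\otimes\BQ$. By Tate's theorem~\cite{Tate66},
$V_\frakl$ has dimension $e$ over $K_\frakl$ and
$\Delta\otimes_KK_\frakl=\End_{K_\frakl}V_\frakl$.

Since $K_\frakl/K^+_\frakl$ is unramified, the inverse different of
$K_\frakl/\BQ_\ell$ has a generator $\eta$ with $\overline\eta=-\eta$; we fix
one. Let $\lambda$ be a polarization of~$A$. Its Rosati involution is complex
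conjugation on $K$, so its Weil pairing on $V_\frakl$ can be written
$\Tr_{K_\frakl/\BQ_\ell}(\eta H_\frakl)$ for a unique Hermitian form
$H_\frakl$. An $\calO_\frakl$-lattice has the same dual for $H_\frakl$ as for
the Weil pairing. Let $S(\lambda)$ be the set of inert primes at which
$\det H_\frakl$ has odd valuation; all such primes divide $\deg\lambda$.
Hermitian forms over a non-archimedean local field are classified by their rank
and their determinant modulo norms. So in a suitable basis $H_\frakl$ is
diagonal with entries $1,\dots,1,t$, where $t$ is a uniformizer of $K^+_\frakl$
if $\frakl\in S(\lambda)$ and $t=1$ otherwise.

We claim first that
\begin{equation}
\label{E:S}
d(\calA)\le\prod_{\frakl\in S(\lambda)}N\frakl.
\end{equation}
For each inert $\frakl$ dividing $\deg\lambda$, replace the $\frakl$-component
of the Tate module of $A$ with the $\calO_\frakl$-span of a basis as above. The
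new lattices are stable under Frobenius, so they define a variety $B\in\calA$
with an action of $\calO$ and a prime-to-$p$ quasi-isogeny to~$A$. The
quasi-isogeny $\lambda_B\colon B\to\hat B$ induced by $\lambda$ is integral at
every prime, so it is a polarization \cite[\S23, Thm.~3]{Mumford}. The group
scheme $\ker\lambda_B$ is the product of its primary components for the action
of $\calO$, and the components at inert primes have total order
$\prod_{\frakl\in S(\lambda)}(N\frakl)^2$. Now select one prime of $K$ over each
split prime, and let $C$ be the product of the components at the selected
primes. For the canonical perfect pairing on $\ker\lambda_B$, the adjoint of
an element of $\calO$ is its complex conjugate. It follows that $C$ is isotropic
and that the components at split primes have total order $(\#C)^2$. Thus
$\lambda_B$ descends to a polarization of $B/C$ of degree
$\prod_{\frakl\in S(\lambda)}(N\frakl)^2$ \cite[\S23]{Mumford}, which
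proves~\eqref{E:S}.

We claim next that if $\Sigma$ is a finite set of inert primes of even
cardinality, then $A$ has a polarization $\lambda'$ for which $S(\lambda')$ is
the symmetric difference of $S(\lambda)$ and~$\Sigma$. We may assume that
$\Sigma$ is not empty. Let $\Delta^+$ be the $K^+$-subspace of $\Delta$ fixed by
the Rosati involution of~$\lambda$. For $\frakl\in\Sigma$, the space
$\Delta^+\otimes_{K^+}K^+_\frakl$ consists of the self-adjoint operators for
$H_\frakl$, so it contains an operator with $e$ distinct eigenvalues in
$K_\frakl^+$. By weak approximation there is a $\gamma\in\Delta^+$ that has $e$
distinct eigenvalues in $K^+_\frakl$ for every $\frakl\in\Sigma$. Then
$L=K(\gamma)$ is a maximal subfield of $\Delta$. The field $L^+=K^+(\gamma)$ is
totally real, by the positivity of the Rosati involution, and the primes in
$\Sigma$ split completely in it. The extension $L/L^+$ is unramified at finite
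primes, and a prime $\frakL$ of $L^+$ over $\frakl$ is inert in $L$ if and only
if $\frakl$ is inert and $[\kappa(\frakL):\kappa(\frakl)]$ is odd.

Pick one prime of $L^+$ over each element of $\Sigma$. These primes are inert
in $L$ and even in number, so there is a nonzero $\alpha\in L^+$ that fails to
be a local norm from $L$ at exactly these places \cite[71:19]{OMeara}. In
particular $\alpha$ is totally positive. After multiplying $\alpha$ by the
square of an integer we may assume that $\alpha\in\End A$, and then
$\lambda'=\lambda\alpha$ is a polarization \cite[\S21]{Mumford}. Passing from
$\lambda$ to $\lambda'$ multiplies $\det H_\frakl$ by $N_{L^+/K^+}(\alpha)$,
whose valuation is
$$\sum_{\frakL\mid\frakl}[\kappa(\frakL):\kappa(\frakl)]\,v_\frakL(\alpha).$$
For inert $\frakl$ this sum is odd precisely when $\frakl\in\Sigma$, so the
second claim holds.

We can therefore choose $\lambda'$ so that $S(\lambda')$ is either empty or
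equal to $\{\frakl_0\}$, and the proposition follows from~\eqref{E:S}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Main}(c)}]
Let $\calA$ be a simple class of dimension at most $g$ with $d(\calA)>1$. The
field $K$ has degree at most $2g$ and is generated by an algebraic integer whose
conjugates have absolute value $\sqrt q$, so
$\lvert\disc K\rvert\le(2\sqrt q)^{2g(2g-1)}$. Under the generalized Riemann
hypothesis, each element of the Galois group of $K/K^+$ is the Frobenius of a
prime of $K^+$ of norm at most
$$\bigl(4\log\lvert\disc K\rvert+2.5\,[K:\BQ]+5\bigr)^2$$
\cite[Thm.~5.1]{BS}. Proposition~\ref{P:Upper} then gives
$d(\calA)=O_g((\log q)^2)$. An arbitrary class of dimension $g$ has at most $r$
simple factors of dimension greater than $3$, counted with multiplicity, and
each of its other simple factors contributes at most $3$ by part~(a).
\end{proof}

\begin{remark}
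The Riemann hypothesis is used only to find a small inert prime. Any bound for
the norm of such a prime that is polynomial in $\log\lvert\disc K\rvert$ would
show that $d_g(q)$ is at most a power of $\log q$. See~\cite{Liu,FSW} for recent
work on zero-free half-planes and their consequences, which we have not used.
\end{remark}

\section{Absolutely simple examples}
\label{S:Simple}

It remains to prove Theorem~\ref{T:Fourfolds} and Corollary~\ref{C:Families}.
We return to the notation of Section~\ref{S:Family}, and we start by showing how
to give $K^+$ a prime of degree one with prescribed behavior in~$K$.

\begin{lemma}
\label{L:Prime}
Fix $q$ and $u$. Let $m\nmid q$ be a prime and let $\varepsilon=\pm1$. Suppose
that $m\ge13$, and that $m\ge17$ if $\varepsilon=1$. Then there is a residue
class of $D$ modulo $m$ for which $(\frac{-D}{m})=\varepsilon$ and $h$ has a
simple root in~$\BF_m$.
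\end{lemma}

\begin{proof}
The sum of the Legendre symbols of $y^2-4q$ over $y\in\BF_m$ is $-1$. So this
symbol is $-1$ for at least $(m-1)/2$ values of $y$, and it is $1$ for at least
$(m-3)/2$ values. Thus it equals $\varepsilon$ for at least six values. Among
them we can find a $y_0$ that is a root of neither the quadratic $P$ nor the
monic cubic
$$Q(y)=(y^2-4q)P'(y)-yP(y).$$
Take $-D\equiv4P(y_0)^2/(y_0^2-4q)\bmod m$. Then $(\frac{-D}{m})=\varepsilon$,
and~\eqref{E:h} shows that in $\BF_m$ we have $h(y_0)=0$ and
$h'(y_0)=2P(y_0)Q(y_0)/(y_0^2-4q)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:Fourfolds}}]
Of the six integers $u$ with $\sqrt q-6\le u<\sqrt q$, at least three are prime
to $p$ and at most two satisfy $u^2\equiv q\bmod\ell$. So we can choose $u$ with
$p\nmid u$ and $\ell\nmid s$. Choose $m\in\{23,47,59\}$ different from $p$
and~$\ell$. We impose the following conditions on $D$:
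\begin{itemize}
\item $D\equiv-1$ modulo $8$, and modulo each odd prime other than $m$ that
divides $s$ or is less than $\ell$;
\item modulo $\ell$, it lies in the class given by Lemma~\ref{L:Prime} with
$\varepsilon=-1$;
\item modulo $m$, it lies in the class given by Lemma~\ref{L:Prime} with
$\varepsilon=1$.
\end{itemize}
The moduli are pairwise coprime, and their product is at most
$8\cdot59\cdot s\cdot4^\ell=O(q^{0.97})$. Once $q$ exceeds an absolute constant,
there is therefore a solution $D$ for which $(u,D)$ is admissible. Let
$\calA=\calA_{u,D}$.

The number $-D$ is a local square at every prime that divides $s$ or is less
than $\ell$, so Proposition~\ref{P:Kernel} gives $d(\calA)\ge\ell$. By
Theorem~\ref{T:Main}(a), a class of fourfolds that is not simple has $d\le9$.
Hence $\calA$ is simple, and the squarefree polynomial $f$ is irreducible. By
Hensel's lemma $h$ has a root in $\BQ_\ell$, and $-D$ is not a square modulo
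$\ell$, so $K^+$ has an inert prime of norm~$\ell$. Proposition~\ref{P:Upper}
now shows that $d(\calA)=\ell$.

To see that $\calA$ is absolutely simple we use a criterion of Howe and
Zhu~\cite[Prop.~3]{HZ}. It says that a simple class is absolutely simple unless,
for some $n>1$, either the minimal polynomial of $\pi$ lies in $\BZ[x^n]$, or
$\BQ(\pi^n)\ne K$ and $K=\BQ(\pi^n,\zeta)$ for a primitive $n$th root of
unity~$\zeta$. The coefficient of $x^7$ in $f$ is $a+\overline a=1$, which rules
out the first possibility. Our condition modulo $m$ shows that $K$ embeds in
$\BQ_m$, so the number of roots of unity in $K$ divides $m-1$, which is $22$,
$46$, or~$58$. Since $[K:\BQ]=8$, the only roots of unity in $K$ are $\pm1$.
This rules out the second possibility.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{C:Families}}]
A polarization of the fiber of $X$ at a generic point of $S$ extends over an
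open subset of the reduced scheme underlying~$S$. By noetherian induction, $S$
is a finite union of reduced locally closed subschemes over each of which $X$
has a polarization. So there is an integer $b\ge13$ such that every fiber of $X$
has a polarization of degree less than~$b^2$. Fix two primes greater than $b$.
For every $q$ at least one of them does not divide $q$, and when $q$ is large we
can apply Theorem~\ref{T:Fourfolds} with that prime as~$\ell$.
\end{proof}

\begin{remark}
The construction already gives examples over small fields. Take $q=37$, $u=6$,
and $D=311$. This pair is admissible, $s=1$, and
$$h=y^4+y^3-206y^2-142y+8657.$$
The number $-311$ is a square in $\BQ_2$, $\BQ_3$, $\BQ_5$, and $\BQ_7$, so
$d(\calA_{6,311})\ge11$ and the class is simple. Modulo $11$, the number $-311$
is not a square and $0$ is a simple root of~$h$. Thus the least degree of a
polarization in this isogeny class over $\BF_{37}$ is exactly~$121$.
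\end{remark}

\begin{thebibliography}{99}

\bibitem{BS}
E.~Bach and J.~Sorenson,
\emph{Explicit bounds for primes in residue classes},
Math. Comp. \textbf{65} (1996), 1717--1735.

\bibitem{Deligne}
P.~Deligne,
\emph{Vari\'et\'es ab\'eliennes ordinaires sur un corps fini},
Invent. Math. \textbf{8} (1969), 238--243.

\bibitem{FSW}
C.~Frei, E.~Sofos, and M.~Widmer,
\emph{Some applications of the quasi-Riemann hypothesis to class groups and
small generators of number fields}, arXiv:2610.18491.

\bibitem{H95}
E.~W. Howe,
\emph{Principally polarized ordinary abelian varieties over finite fields},
Trans. Amer. Math. Soc. \textbf{347} (1995), 2361--2401.

\bibitem{H96}
E.~W. Howe,
\emph{Kernels of polarizations of abelian varieties over finite fields},
J. Algebraic Geom. \textbf{5} (1996), 583--608.

\bibitem{H01}
E.~W. Howe,
\emph{Isogeny classes of abelian varieties with no principal polarizations},
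Moduli of abelian varieties (Texel Island, 1999), Progr. Math., vol.~195,
Birkh\"auser, Basel, 2001, pp.~203--216.

\bibitem{HMNR}
E.~W. Howe, D.~Maisner, E.~Nart, and C.~Ritzenthaler,
\emph{Principally polarizable isogeny classes of abelian surfaces over finite
fields}, Math. Res. Lett. \textbf{15} (2008), 121--127. Theorem numbers refer to
arXiv:math/0602650.

\bibitem{HZ}
E.~W. Howe and H.~J. Zhu,
\emph{On the existence of absolutely simple abelian varieties of a given
dimension over an arbitrary field},
J. Number Theory \textbf{92} (2002), 139--163.

\bibitem{Liu}
B.~Liu,
\emph{Zero-free half-planes for Hecke $L$-functions over number fields and
Quasi-Riemann Hypothesis}, arXiv:2610.26835.

\bibitem{Marseglia}
S.~Marseglia,
\emph{Computing square-free polarized abelian varieties over finite fields},
Math. Comp. \textbf{90} (2021), 953--971; arXiv:1805.10223.

\bibitem{Mumford}
D.~Mumford,
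\emph{Abelian varieties}, Oxford University Press, London, 1970.

\bibitem{OMeara}
O.~T. O'Meara,
\emph{Introduction to quadratic forms}, Springer, Berlin, 1963.

\bibitem{SZ}
A.~Silverberg and Yu.~G. Zarhin,
\emph{Polarizations on abelian varieties},
Math. Proc. Cambridge Philos. Soc. \textbf{133} (2002), 223--233.

\bibitem{Tate66}
J.~Tate,
\emph{Endomorphisms of abelian varieties over finite fields},
Invent. Math. \textbf{2} (1966), 134--144.

\bibitem{Tate69}
J.~Tate,
\emph{Classes d'isog\'enie des vari\'et\'es ab\'eliennes sur un corps fini
(d'apr\`es T.~Honda)}, S\'eminaire Bourbaki 1968/69, Exp.~352, Lecture Notes in
Math., vol.~179, Springer, Berlin, 1971, pp.~95--110.

\bibitem{Waterhouse}
W.~C. Waterhouse,
\emph{Abelian varieties over finite fields},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{2} (1969), 521--560.

\end{thebibliography}

\end{document}
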